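\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}{\measuredangle}
\newcommand{\hpol}{h_{\mathrm{pol}}}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title{\bf Polynomial entropy of linear dynamical systems\\ on projective spaces and Grassmannians}
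\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the polynomial entropy of every real or complex projective linear transformation, in every dimension. For each modulus of an eigenvalue one takes the size of the largest Jordan block with that modulus. The entropy is the sum $h$ of these sizes minus one, and the number of distinguishable orbits of length $n$ has exact order $n^h$. The proof rests on a description of the rotation of a line which is uniform in the initial data. We also show that the dimension bound of Cantat and Paris-Romaskevich is attained on any smooth invariant projective variety on which the map, after removal of its elliptic part, has finitely many fixed points. For subspaces of arbitrary dimension we obtain explicit formulas when the matrix is diagonalizable and when all its eigenvalues have the same modulus.
\end{abstract}

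\section{Introduction}\label{sec1}

This paper counts the essentially different ways in which a subspace can move under the iteration of a matrix. Let $\K\in\{\R,\C\}$, let $A\in\mathrm{GL}(\K^d)$, and consider
\begin{equation}\label{system}
V_{j+1}=AV_j,\qquad V_0\in\cG(s,d),\quad j\in\N_0,
\end{equation}
on the Grassmannian $\cG(s,d)$ of $s$-dimensional subspaces of $\K^d$. For $s=1$ this is the general projective linear transformation. In numerical terms, \eqref{system} is the power method for $s=1$ and subspace iteration for $s>1$. We measure distances by the sine of the largest principal angle. By $\Sep(n,\eps)$ we denote the largest number of orbits any two of which are more than $\eps$ apart at some time $0\le j<n$.

The system \eqref{system} has zero topological entropy; see \cite[Theorem 4.4]{FPS}. Its complexity is therefore measured by the \emph{polynomial entropy}
\begin{equation}\label{hpol}
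\hpol=\lim_{\eps\to0}\limsup_{n\to\infty}\frac{\log\Sep(n,\eps)}{\log n},
\end{equation}
a conjugacy invariant which goes back to Marco \cite{Ma} and to the slow entropy of Katok and Thouvenot \cite{KT}. We write $h_s(A)$ for its value on $\cG(s,d)$. The problem is to compute this number from the matrix.

The case $d=2$, $s=1$ is elementary. A rotation preserves distances and has $h_1=0$. Under $\diag(1,2)$ a line may stay near the first axis for a long time and then turn to the second axis within a few steps. The time of the turn can be prescribed, and $h_1=1$. The same value is obtained for $J_2$, where $J_m$ denotes the unipotent Jordan block of size $m$.

A new effect appears for $d=3$ and $A=\diag(J_2,1)$. This matrix has the orbits
\begin{equation}\label{drift}
V_j=\Span\,(j-a,\;1,\;\sigma)^\top,\qquad a\in\R,\ \sigma>0 .
\end{equation}
They never leave the $\sigma^{-1}$-neighborhood of the set of fixed points. Nevertheless, they travel a distance of order one along this set, during a period of length comparable to $\sigma$. Thus motion occurs on all time scales, and an orbit cannot be coded by the times at which it is away from the fixed points. With larger Jordan blocks several motions of this kind are superimposed, and they interact with transitions between eigenvalues of different moduli.

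Let us relate the problem to earlier work. Cantat and Paris-Romaskevich \cite{CPR} studied polynomial entropy for automorphisms of compact K\"ahler manifolds and asked which values it takes. Adapting an argument of Gromov \cite{Gr}, they proved a cohomological upper bound, which for \eqref{system} reads $h_s(A)\le s(d-s)$. They also computed the entropy for curves, for tori and for several classes of surfaces, including the projective plane. To our knowledge, its value for a general projective transformation in higher dimension has remained unknown.

For systems with very little recurrence, Hauseux and Le Roux \cite{HLR} compute polynomial entropy by coding the visits of orbits to wandering sets. This method has been applied to Morse gradient systems \cite{KP} and to Morse--Smale diffeomorphisms of surfaces \cite{CdP}. Our lower bounds use the same idea, while \eqref{drift} shows that the upper bounds need a different one. Another related result is the formula of Kanigowski, Vinhage and Wei \cite{KVW} for quasi-unipotent flows on homogeneous spaces of finite volume. There every nontrivial Jordan block of the adjoint action contributes to the entropy. On projective space, by contrast, only one block for each modulus matters.

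The angles between successive subspaces in \eqref{system} were analyzed by Beyn, Froyland and H\"uls \cite{BFH}. Their Blocking Lemma separates eigenvalues of different moduli by means of the first time at which one component of a vector overtakes the other. We use this device in Lemma~\ref{blocking}. For a unipotent matrix they bound the total rotation of a line in $n$ steps by $O(\log n)$, uniformly in the line. We need, and prove, a bound independent of $n$.

We now describe our results. Let $\rho_1<\dots<\rho_r$ be the distinct moduli of the eigenvalues of $A$, and let $m_i$ be the size of the largest complex Jordan block with an eigenvalue of modulus $\rho_i$. The main result is Theorem~\ref{main}, which states that
\begin{equation}\label{formula}
h_1(A)=m_1+\dots+m_r-1
\end{equation}
for every invertible matrix. Moreover, for small $\eps$ the number $\Sep(n,\eps)$ lies between two constant multiples of $n^{h_1(A)}$, so no logarithmic factors occur. After some preparations in Section~\ref{sec2}, we show in Section~\ref{sec3} that the motion of a line under a unipotent matrix is a product of elementary unitary rotations. Each of them admits only $O(n)$ patterns, all time scales taken together. Section~\ref{sec4} contains the proof of \eqref{formula} and a sufficient condition for equality in the dimension bound of \cite{CPR} (Theorem~\ref{variety}). In Section~\ref{sec5} we compute $h_s(A)$ for all $s$ when $r=1$ (Theorem~\ref{unipotent}) and when $A$ is diagonalizable (Theorem~\ref{semisimple}). We do not obtain a formula which covers all matrices when $2\le s\le d-2$.

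\section{Angles of subspaces and separated orbits}\label{sec2}

Given an inner product on $\K^d$, let $P_V$ be the orthogonal projection onto $V$, and let $\ang(V,W)$ be the largest principal angle between $V,W\in\cG(s,d)$. We use the metric
\begin{equation}\label{metric}
\dist(V,W)=\sin\ang(V,W)=\|P_V-P_W\|=\max_{0\ne w\in W}\frac{\|(I-P_V)w\|}{\|w\|};
\end{equation}
see \cite[Ch.~2.5, 6.4]{GvL}. For nonzero vectors, $\dist(v,w)$ is the distance of the lines they span. It is at most $\|v-w\|$ if both are unit vectors.

The numbers $\Sep(n,\eps)$ are defined in the same way for any continuous self-map $f$ of a nonempty compact metric space $Y$.

\begin{definition}\label{order}
The map $f$ has \emph{order at most $h$} if for every $\eps>0$ there is $C>0$ with $\Sep(n,\eps)\le Cn^h$ for all $n\in\N$. It has \emph{order at least $h$} if there are $\eps,c>0$ with $\Sep(n,\eps)\ge cn^h$ for all $n\in\N$. It has \emph{exact order $h$} if both properties hold.
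\end{definition}

Exact order $h$ implies $\hpol=h$. By uniform continuity, both properties are independent of the metric and invariant under topological conjugacy. An upper bound passes from $Y$ to a compact invariant subset, and a lower bound passes in the opposite direction. For products of systems the lower bounds add, since a product of separated sets is separated.

For upper bounds we split the orbits into classes. We say that a class has \emph{$n$-diameter at most $\eps$} if any two of its members are within $\eps$ at all times $0\le j<n$. If $N$ such classes contain all orbits, then $\Sep(n,\eps)\le N$. For lower bounds we use the following variant of the coding argument in \cite{HLR}.

\begin{lemma}\label{visits}
Assume that
\begin{equation}\label{finitelength}
\sup_{y\in Y}\sum_{j=0}^\infty\dist(f^jy,f^{j+1}y)<\infty .
\end{equation}
Let $\Sigma\subset Y$ be a compact set containing no fixed point of $f$. Suppose that for every set $J\subset\N_0$ with $h$ elements there is $y\in Y$ such that $f^jy\in\Sigma$ for all $j\in J$. Then $f$ has order at least $h$.
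\end{lemma}

\begin{proof}
We may assume $h\ge1$. By compactness there is $\eta>0$ such that $\dist(y,fy)\ge\eta$ whenever $\dist(y,\Sigma)\le\eta$. By \eqref{finitelength}, the sets
\[
J(y)=\{j\in\N_0:\dist(f^jy,\Sigma)\le\eta\}
\]
have at most $M$ elements, where $M$ does not depend on $y$. Let $S\subset Y$ realize $\Sep(n,\eta)$. By maximality, every orbit stays within $\eta$ of the orbit of some point of $S$ for $0\le j<n$. Hence each $h$-element subset of $\{0,\dots,n-1\}$ is contained in $J(y)$ for some $y\in S$. This gives $\binom nh\le2^M\Sep(n,\eta)$. Since $\Sep(n,\eta)\ge1$ for all $n$, the assertion follows.
\end{proof}

Next we remove the arguments of the eigenvalues. The multiplicative Jordan decomposition
\begin{equation}\label{jordan}
A=EHU
\end{equation}
is defined by $E=\frac{\lambda}{|\lambda|}I$, $H=|\lambda|I$ and $U=\lambda^{-1}A$ on the complex generalized eigenspace of each eigenvalue $\lambda$. The three factors commute, and they are real if $A$ is real. We have
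\[
\K^d=X_1\oplus\dots\oplus X_r,\qquad X_i=\ker(H-\rho_iI).
\]
The restriction of $U$ to $X_i$ is unipotent. Its Jordan blocks have the same sizes as the complex Jordan blocks of $A$ with eigenvalues of modulus $\rho_i$. Throughout the paper we put
\[
B=HU .
\]

\begin{lemma}\label{normal}
There is an inner product on $\K^d$ for which the spaces $X_i$ are mutually orthogonal and
\[
\dist(A^jV,A^jW)=\dist(B^jV,B^jW)\qquad\text{for all }V,W\in\cG(s,d),\ j\in\N_0 .
\]
\end{lemma}

\begin{proof}
Start with an inner product for which the $X_i$ are orthogonal. The closure of the group generated by $E$ is compact and preserves each $X_i$. Averaging over this group makes $E$ an isometry and keeps the $X_i$ orthogonal. Now use $A^j=E^jB^j$.
\end{proof}

From now on we use this inner product. In particular, $A$ and $B$ have the same numbers $\Sep(n,\eps)$.

\section{Basic estimates for the rotation of lines}\label{sec3}

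\subsection{Polynomial curves}

Under a unipotent matrix a vector moves along a polynomial curve. We decompose such a curve into rotations of the form
\begin{equation}\label{factor}
\Theta_{P,z}(t)=I-P+b_z(t)P,\qquad b_z(t)=\frac{t-z}{t-\bar z},
\end{equation}
where $\operatorname{Im}z>0$ and $P$ is an orthogonal projection in $\C^N$. For real $t$ these matrices are unitary, and $b_z(t)$ runs once through the unit circle as $t$ runs through $\R$. The following lemma is a version of the classical Blaschke--Potapov factorization \cite{Po}. We include its short proof.

\begin{lemma}\label{potapov}
Let $p:\C\to\C^N$ be a polynomial of degree at most $m$ with $p(t)\ne0$ for all $t\in\R$. Then there are a unit vector $u$ and factors of the form \eqref{factor} such that
\begin{equation}\label{product}
\Span p(t)=\Span\big(\Theta_{P_1,z_1}(t)\cdots\Theta_{P_m,z_m}(t)\,u\big)\qquad\text{for all }t\in\R .
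\end{equation}
\end{lemma}

\begin{proof}
We use induction on $m$. If $p$ is constant, take all $P_k=0$. Otherwise $g(z)=p(\bar z)^*p(z)$ is a nonconstant scalar polynomial which is positive on $\R$. Its coefficients are real, so it has a root $z$ with $\operatorname{Im}z>0$. Thus $p(z)$ is orthogonal to $p(\bar z)$. Let $P$ be the orthogonal projection onto the span of $p(\bar z)$, which may be zero. Then $Pp(z)=0$ and $(I-P)p(\bar z)=0$. Therefore
\[
\tilde p(t)=\frac{Pp(t)}{t-z}+\frac{(I-P)p(t)}{t-\bar z}
\]
is a polynomial of degree at most $m-1$. It satisfies $p(t)=(t-\bar z)\Theta_{P,z}(t)\tilde p(t)$ and hence has no real zero. Apply the induction hypothesis to $\tilde p$.
\end{proof}

The factor \eqref{factor} acts near the time $\operatorname{Re}z$, for a period of length comparable to $\operatorname{Im}z$. A rotation of duration $2^k$ has about $n2^{-k}$ distinguishable positions in time, and these numbers form a geometric series. This explains the next lemma, whose proof is given in the Supplementary materials.

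\begin{lemma}\label{scalar}
For every $\delta>0$ there is $C>0$ with the following property. For each $n\in\N$ the upper half-plane can be split into at most $Cn$ sets such that
\[
|b_z(j)-b_{z'}(j)|\le\delta,\qquad j=0,\dots,n-1,
\]
whenever $z$ and $z'$ belong to the same set.
\end{lemma}

\begin{proposition}\label{curves}
Fix $m$ and $N$, and consider all sequences $(\Span p(j))_{j\in\N_0}$ with $p$ as in Lemma~\ref{potapov}.
\begin{enumerate}[(i)]
\item For every $\eps>0$ there is $C>0$ such that, for each $n\in\N$, these sequences can be split into at most $Cn^m$ classes of $n$-diameter at most $\eps$.
\item Each sequence satisfies $\sum_{j=0}^\infty\dist(p(j),p(j+1))\le2\pi m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a representation \eqref{product} for each sequence. For real $t,t'$ we have
\[
\|\Theta_{P,z}(t)-\Theta_{P',z'}(t')\|\le|b_z(t)-b_{z'}(t')|+2\|P-P'\| .
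\]
All factors are unitary. Hence, if $p$ and $\hat p$ have the data $(u,P_k,z_k)$ and $(u',P'_k,z'_k)$, then
\begin{equation}\label{telescope}
\dist(p(t),\hat p(t'))\le\|u-u'\|+\sum_{k=1}^m\big(|b_{z_k}(t)-b_{z_k'}(t')|+2\|P_k-P_k'\|\big).
\end{equation}
Put $\delta=\eps/(3m+1)$. Split the unit sphere and the set of orthogonal projections into finitely many pieces of diameter at most $\delta$, and split the range of each $z_k$ according to Lemma~\ref{scalar}. This proves (i). For (ii), use \eqref{telescope} with $\hat p=p$, $t=j$ and $t'=j+1$, and note that each curve $b_{z_k}(\R)$ has length $2\pi$.
\end{proof}

The proposition applies to real polynomials as well, because complexification preserves the distance between lines.

\subsection{Eigenvalues of different moduli}

We write $v=v_1+\dots+v_r$ with $v_i\in X_i$. If $v_i\neq0$, then $B^jv_i$ spans the same line as $p_i(j)$, where
\begin{equation}\label{pi}
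p_i(t)=\sum_{k=0}^{m_i-1}\binom tk(U-I)^kv_i .
\end{equation}
This polynomial has degree at most $m_i-1$. It has no zero, since $p_i(t)$ is the image of $v_i$ under a unipotent operator. The next lemma shows that the orbit of $v$ follows the curves $p_1,\dots,p_r$ one after the other. Its proof adapts that of the Blocking Lemma in \cite{BFH}.

\begin{lemma}\label{blocking}
There are $C_\star>0$ and $0<q<1$ such that the following holds. For every $v\ne0$ and $n\in\N$ there are integers $0=\tau_0\le\tau_1\le\dots\le\tau_r=n$ such that, whenever $\tau_{i-1}\le j<\tau_i$, we have $v_i\neq0$ and
\begin{equation}\label{shadow}
\dist(B^jv,p_i(j))\le C_\star\big(q^{\,j-\tau_{i-1}}+q^{\,\tau_i-j}\big).
\end{equation}
\end{lemma}

\begin{proof}
For $0\le i\le r$ put
\[
R_i(j)=\frac{\|B^j(v_{i+1}+\dots+v_r)\|}{\|B^j(v_1+\dots+v_i)\|}\in[0,\infty].
\]
By orthogonality, $\infty=R_0(j)\ge R_1(j)\ge\dots\ge R_r(j)=0$. For $0<i<r$, let $B_{\le i}$ and $B_{>i}$ be the restrictions of $B$ to $X_1\oplus\dots\oplus X_i$ and to $X_{i+1}\oplus\dots\oplus X_r$. Since $\rho_i<\rho_{i+1}$, there are $C_0>0$ and $0<q<1$ with $\|B_{\le i}^{\,k}\|\,\|B_{>i}^{-k}\|\le C_0q^k$ for all these $i$ and all $k\in\N_0$. It follows that
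\begin{equation}\label{ratio}
R_i(j)\le C_0q^kR_i(j+k),\qquad 0\le i\le r,\quad j,k\in\N_0 .
\end{equation}

Let $\tau_i$ be the first $j\in\{0,\dots,n-1\}$ with $R_i(j)\ge1$, and let $\tau_i=n$ if there is none. Then $0=\tau_0\le\dots\le\tau_r=n$. If $v_i=0$, then $R_{i-1}=R_i$ and so $\tau_{i-1}=\tau_i$.

Now let $\tau_{i-1}\le j<\tau_i$. Then $R_{i-1}(\tau_{i-1})\ge1$ and $R_i(\tau_i-1)<1$. With \eqref{ratio} we obtain
\[
\dist(B^jv,B^jv_i)=\frac{\|B^j(v-v_i)\|}{\|B^jv\|}\le\frac1{R_{i-1}(j)}+R_i(j)\le C_0\big(q^{\,j-\tau_{i-1}}+q^{\,\tau_i-1-j}\big).
\]
This is \eqref{shadow} with $C_\star=C_0/q$.
\end{proof}

\begin{corollary}\label{rotation}
The total rotation of a line under $B$ is uniformly bounded:
\[
\sup_{v\ne0}\sum_{j=0}^\infty\dist(B^jv,B^{j+1}v)<\infty .
\]
\end{corollary}

\begin{proof}
Fix $v$ and $n$. By \eqref{shadow}, Proposition~\ref{curves}(ii) and the triangle inequality, the steps with $\tau_{i-1}\le j<\tau_i-1$ contribute at most $2\pi(m_i-1)+4C_\star/(1-q)$. At most $r$ other steps occur for $j<n$, and each contributes at most $1$. The resulting bound depends neither on $v$ nor on $n$.
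\end{proof}

\section{Polynomial entropy of projective transformations}\label{sec4}

\subsection{The formula for projective space}

We now combine Proposition~\ref{curves} with Lemmas~\ref{blocking} and~\ref{visits}.

\begin{theorem}\label{main}
Let $\K\in\{\R,\C\}$ and $A\in\mathrm{GL}(\K^d)$. Let $\rho_1<\dots<\rho_r$ be the distinct moduli of the eigenvalues of $A$, and let $m_i$ be the largest size of a complex Jordan block of $A$ with an eigenvalue of modulus $\rho_i$. Then the action of $A$ on $\cG(1,d)$ has exact order
\[
h_1(A)=m_1+\dots+m_r-1 .
\]
\end{theorem}

\begin{proof}
Put $h=m_1+\dots+m_r-1$. By Lemma~\ref{normal} we may replace $A$ by $B$.

We first prove the upper bound. Given $\eps>0$, choose $L\in\N$ with $2C_\star q^L\le\eps/3$, and fix a finite partition of $\cG(1,d)$ into pieces of diameter at most $\eps$. For a line $\Span v$ take the times $\tau_i$ from Lemma~\ref{blocking}. Call a time $j\in\{0,\dots,n-1\}$ regular if $\tau_{i-1}+L\le j\le\tau_i-L$ for some $i$. At most $2Lr$ times are not regular. We record the following data:
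\begin{enumerate}[(a)]
\item the times $\tau_1,\dots,\tau_{r-1}$;
\item for each time $j$ which is not regular, the piece containing $\Span(B^jv)$;
\item for each $i$, either the fact that $v_i=0$, or the class of the curve \eqref{pi} in Proposition~\ref{curves}(i), applied with $m=m_i-1$ and with $\eps/3$ in place of $\eps$.
\end{enumerate}
There are at most $(n+1)^{r-1}$ choices for (a). Given (a), the number of choices for (b) is bounded independently of $n$. For (c) there are $O(n^{\sum_i(m_i-1)})$ choices. Hence the total number of records is $O(n^h)$.

Suppose that two lines have the same record. At a time which is not regular their images are within $\eps$ by (b). At a regular time each image is within $\eps/3$ of its polynomial curve by \eqref{shadow}, and the two curves are within $\eps/3$ by (c). So each record defines a class of $n$-diameter at most $\eps$, and $B$ has order at most $h$.

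For the lower bound, choose in each $X_i$ a subspace $W_i$ of dimension $m_i$ on which $U$ acts as a single Jordan block. The space $W=W_1\oplus\dots\oplus W_r$ is invariant under $B$ and has dimension $h+1$. It contains exactly $r$ invariant lines, one in each $W_i$. Choose a linear functional $\ell$ on $W$ which vanishes on none of them, and let $\Sigma$ be the set of lines in $\ker\ell$. For any set $J$ of $h$ times, the equations
\[
\ell(B^jw)=0,\qquad j\in J,
\]
have a solution $0\ne w\in W$. Condition \eqref{finitelength} holds by Corollary~\ref{rotation}. Thus Lemma~\ref{visits} shows that $B$ has order at least $h$.
\end{proof}

\begin{remark}
Equivalently, $h_1(A)+1$ is the degree of the minimal polynomial of $B$. The possible values are exactly $0,1,\dots,d-1$. The value $0$ occurs if and only if $A$ is similar to a multiple of an isometry. The value $d-1$ occurs if and only if $A$ has just one complex Jordan block for each modulus.
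\end{remark}

\subsection{Invariant varieties}

The lower bound above only used that $h$ hyperplanes in a projective space of dimension $h$ have a common point. Over $\C$ the same is true on any projective variety of dimension $h$.

Let $Y\subset\cG(1,d)$ be a complex projective variety with $AY=Y$. Then all three factors in \eqref{jordan} preserve $Y$. Indeed, the stabilizer of $Y$ is an algebraic group, so it contains $U$ and $EH$. In an eigenbasis, the Zariski closure of the group generated by $EH$ consists of the invertible diagonal matrices which satisfy all relations $\prod_k\lambda_k^{a_k}=1$, $a_k\in\mathbb Z$, that hold for the eigenvalues of $A$; see \cite[\S\S4, 8]{Bo}. The moduli $|\lambda_k|$ satisfy these relations too, so $H$ preserves $Y$.

\begin{theorem}\label{variety}
Let $A\in\mathrm{GL}(\C^d)$ preserve a smooth irreducible projective variety $Y\subset\cG(1,d)$. If $B$ has only finitely many fixed points on $Y$, then the action of $A$ on $Y$ has exact order $\dim_\C Y$.
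\end{theorem}

\begin{proof}
Let $h=\dim_\C Y$. The upper bound is known. For an automorphism $f$ of a compact K\"ahler manifold $(Y,\kappa)$, it is shown in \cite[\S\S2.1, 2.2]{CPR} that
\[
\Sep(n,\eps)\le C(\eps)\int_Y\Big(\sum_{j=0}^n(f^j)^*\kappa\Big)^h .
\]
Let $f$ be the action of $A$ and let $\kappa$ be the Fubini--Study form. Then all summands are cohomologous, so the integral equals $(n+1)^h\int_Y\kappa^h$.

For the lower bound we replace $A$ by $B$. Choose a projective hyperplane $\Pi$ which avoids the fixed points of $B$ on $Y$, and put $\Sigma=Y\cap\Pi$. For any set $J$ of $h$ times, the $h$ hyperplanes $B^{-j}\Pi$, $j\in J$, have a common point on $Y$ by the projective dimension theorem \cite[Theorem I.7.2]{Ha}. Now apply Corollary~\ref{rotation} and Lemma~\ref{visits}.
\end{proof}

\begin{corollary}\label{flags}
Let $A\in\mathrm{GL}(\C^d)$ have just one Jordan block for each modulus. Then its action on any manifold of partial or complete flags in $\C^d$ has exact order equal to the complex dimension of that manifold. In particular, $h_s(A)=s(d-s)$, and the polynomial entropy on complete flags is $d(d-1)/2$.
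\end{corollary}

\begin{proof}
The matrix $B$ has one Jordan block for each eigenvalue and hence finitely many invariant subspaces. Embed the flag manifold by the Pl\"ucker and Segre maps. Exterior powers and tensor products respect the decomposition \eqref{jordan}, so Theorem~\ref{variety} applies.
\end{proof}

\section{Subspaces of higher dimension}\label{sec5}

For $s>1$ the smaller Jordan blocks and the multiplicities of the moduli enter the answer. We treat these two effects separately.

\subsection{Eigenvalues of equal modulus}

In the real case we shall use the theorem of Mukhin, Tarasov and Varchenko \cite[Theorem 1.1]{MTV}: if the Wronskian of linearly independent complex polynomials has only real roots, then their span has a basis of real polynomials.

\begin{theorem}\label{unipotent}
Let all eigenvalues of $A\in\mathrm{GL}(\K^d)$ have the same modulus, and let $d_1,\dots,d_k$ be the sizes of its complex Jordan blocks. Then the action of $A$ on $\cG(s,d)$ has exact order
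\begin{equation}\label{uniformula}
h_s(A)=\max\Big\{\sum_{i=1}^ks_i(d_i-s_i):\ s_i\in\{0,\dots,d_i\},\ \sum_{i=1}^ks_i=s\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Denote the maximum by $h$. By Lemma~\ref{normal} and a scaling we may assume $A=U$. Let $\mathcal P_m$ be the space of polynomials of degree less than $m$ in a variable $x$. The shift $x\mapsto x+1$ acts on $\mathcal P_m$ as a single unipotent Jordan block. We may therefore identify $\K^d$ with $\mathcal P_{d_1}\oplus\dots\oplus\mathcal P_{d_k}$ and let $U^t$, $t\in\R$, be the shift by $t$.

Consider an exterior product of $s$ distinct monomials, $s_i$ of which lie in the $i$-th summand. Its image under $U^t$ is a combination of such products with the same numbers $s_i$. Each coefficient is a constant multiple of $t^e$, where $e$ is the decrease of the sum of all exponents. The sum of $s_i$ distinct numbers from $\{0,\dots,d_i-1\}$ varies by at most $s_i(d_i-s_i)$, so $e\le h$. Consequently, for every $V$ the Pl\"ucker vector of $U^tV$ is a nowhere vanishing polynomial in $t$ of degree at most $h$. Since the Pl\"ucker map is an embedding, Proposition~\ref{curves}(i) shows that $U$ has order at most $h$.

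For the lower bound, take maximizing numbers $s_i$. The subspaces $V_1\oplus\dots\oplus V_k$ with $V_i\subset\mathcal P_{d_i}$ and $\dim V_i=s_i$ form an invariant copy of $\prod_i\cG(s_i,d_i)$. Lower bounds add under products. Hence it suffices to treat $k=1$ and $0<s<d$, where $h=s(d-s)$.

Let $\Wr(V)$ be the Wronskian of a basis of $V\subset\mathcal P_d$. It is a nonzero polynomial, determined up to a factor. The value $\Wr(V)(t)=\Wr(U^tV)(0)$ is a constant multiple of one Pl\"ucker coordinate of $U^tV$. In particular, $\Wr(V)$ has degree at most $h$, and
\[
\Sigma=\{V:\Wr(V)(0)=0\}
\]
is a hyperplane section of the Grassmannian. The only invariant subspace of dimension $s$ is $\mathcal P_s$. Its Wronskian is a nonzero constant, so $\Sigma$ contains no fixed point.

Let $J$ be a set of $h$ times. The complex Grassmannian has dimension $h$, so there is a complex subspace $V$ with $\Wr(V)(j)=0$ for all $j\in J$. By the degree bound these are all the roots of $\Wr(V)$. The theorem quoted above shows that $V$ has a real basis. Thus for both fields some orbit visits $\Sigma$ at all times in $J$. Condition \eqref{finitelength} holds in the metric induced by the Pl\"ucker embedding, by Proposition~\ref{curves}(ii). Lemma~\ref{visits} completes the proof.
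\end{proof}

\begin{remark}
We have $s_i(d_i-s_i)=(d_i-1)+(d_i-3)+\dots+(d_i-2s_i+1)$. Hence \eqref{uniformula} is the sum of the $s$ largest among the $d$ numbers
\[
d_i-1,\ d_i-3,\ \dots,\ 1-d_i,\qquad i=1,\dots,k .
\]
Under the assumption of Theorem~\ref{unipotent}, the entropies $h_1(A),\dots,h_d(A)$ therefore determine the sizes of all Jordan blocks.
\end{remark}

\subsection{The diagonalizable case}

Here the motion consists of short transitions. Each of them is the passage of a principal angle through $\frac\pi4$.

\begin{theorem}\label{semisimple}
Let $A\in\mathrm{GL}(\K^d)$ be diagonalizable over $\C$, and let $M_i$ be the number of its eigenvalues of modulus at most $\rho_i$, counted with multiplicity. Then the action of $A$ on $\cG(s,d)$ has exact order
\begin{equation}\label{semiformula}
h_s(A)=\sum_{i=1}^{r-1}\min(s,\;d-s,\;M_i,\;d-M_i).
\end{equation}
\end{theorem}

\begin{proof}
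Denote the sum by $h$. We have $U=I$ and may assume $A=H$. If $r=1$ or $s=d$, the action is trivial and $h=0$. We exclude these cases and put $q=\max_i\rho_i/\rho_{i+1}<1$.

\emph{Upper bound.} For $0<i<r$ let $Q_i$ be the orthogonal projection onto $X_{i+1}\oplus\dots\oplus X_r$. Write the eigenvalues of $P_VQ_i|_V$ as $\sin^2\phi_{i,l}(V)$, where $0\le\phi_{i,1}(V)\le\dots\le\phi_{i,s}(V)\le\frac\pi2$. By the Courant--Fischer principle,
\[
\tan\phi_{i,l}(V)=\min_{\substack{W\subset V\\ \dim W=l}}\ \max_{0\ne w\in W}\frac{\|Q_iw\|}{\|(I-Q_i)w\|}\in[0,\infty].
\]
Replacing $w$ by $Hw$ multiplies the quotient by at least $q^{-1}$. Therefore
\begin{equation}\label{monotone}
\tan\phi_{i,l}(HV)\ge q^{-1}\tan\phi_{i,l}(V).
\end{equation}

The angle $0$ occurs $\dim(V\cap\ker Q_i)\ge\max(0,s+M_i-d)$ times. The angle $\frac\pi2$ occurs $\dim(V\cap\operatorname{range}Q_i)\ge\max(0,s-M_i)$ times. Both multiplicities are constant along the orbit $V_j=H^jV$. So for each $i$ at most $\min(s,d-s,M_i,d-M_i)$ indices $l$ have an angle in $(0,\frac\pi2)$.

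For each such pair $(i,l)$, let $\tau$ be the first $j\in\{0,\dots,n-1\}$ with $\phi_{i,l}(V_j)\ge\frac\pi4$, and let $\tau=n$ if there is none. Since $\sin\phi\cos\phi\le\min(\tan\phi,\cot\phi)$, the estimate \eqref{monotone} gives
\begin{equation}\label{decay}
\sin\phi_{i,l}(V_j)\cos\phi_{i,l}(V_j)\le q^{|j-\tau|-1},\qquad 0\le j<n .
\end{equation}
List these times as $\tau_1,\dots,\tau_h\in\{0,\dots,n\}$, adding zeros if there are fewer than $h$.

Next we estimate the step from $V$ to $HV$. We have $H=\rho_1I+\sum_i(\rho_{i+1}-\rho_i)Q_i$ and
\[
\|(I-P_V)Q_iP_V\|^2=\|P_VQ_iP_V-(P_VQ_iP_V)^2\|=\max_l\ \sin^2\phi_{i,l}(V)\cos^2\phi_{i,l}(V).
\]
Together with \eqref{metric} and \eqref{decay}, this yields a constant $C$, depending only on $H$, such that
\begin{equation}\label{step}
\dist(V_j,V_{j+1})\le\rho_1^{-1}\|(I-P_{V_j})HP_{V_j}\|\le C\sum_{\nu=1}^hq^{|j-\tau_\nu|},\qquad 0\le j<n .
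\end{equation}

Given $\eps>0$, choose $L\in\N$ with $2Chq^L/(1-q)\le\eps/3$. Fix a finite partition of $\cG(s,d)$ into pieces of diameter at most $\eps/3$. Call $j\in\{0,\dots,n-1\}$ marked if $j=0$ or $|j-\tau_\nu|\le L$ for some $\nu$. We record the times $\tau_\nu$ and, for each marked $j$, the piece containing $V_j$. There are $O(n^h)$ records.

If $j$ is not marked, let $j'$ be the last marked time before $j$. The times $j',\dots,j-1$ all have distance at least $L$ from every $\tau_\nu$. Thus \eqref{step} implies $\dist(V_{j'},V_j)\le\eps/3$. It follows that each record defines a class of $n$-diameter at most $\eps$.

\emph{Lower bound.} Choose an orthonormal eigenbasis $e_1,\dots,e_d$ of $H$ with eigenvalues $\mu_1\le\dots\le\mu_d$. We say that the index $a$ is on level $i$ if $\mu_a=\rho_i$. Place $s$ particles on the indices $1,\dots,s$. As long as possible, move a particle from some level $i$ to a free index on level $i+1$.

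When this process stops, every level above an occupied one is full. Hence the number of particles above level $i$ has increased from $\max(0,s-M_i)$ to $\min(s,d-M_i)$. The difference of these numbers is the $i$-th summand in \eqref{semiformula}. So exactly $h$ moves have been made. Fix this sequence of moves, and let $W_\nu$ be the span of the basis vectors occupied after $\nu$ moves. Then $\dist(W_{\nu-1},W_\nu)=1$ for $\nu=1,\dots,h$.

Now assign times $t_1<\dots<t_h$ to the moves. Suppose that a particle visits the indices $a_0,\dots,a_p$ and moves at the times $t^{(1)}<\dots<t^{(p)}$. We associate with it the vector
\[
w=\sum_{k=0}^pc_ke_{a_k},\qquad c_0=1,\qquad c_k=c_{k-1}\big(\mu_{a_{k-1}}/\mu_{a_k}\big)^{t^{(k)}} .
\]
In $H^jw$ the ratio of the coefficients of $e_{a_k}$ and $e_{a_{k-1}}$ is $(\mu_{a_k}/\mu_{a_{k-1}})^{j-t^{(k)}}$. Suppose that $j$ has distance at least $L$ from all $t_\nu$, and let $a$ be the position of the particle at time $j$. Then a multiple of $H^jw$ differs from $e_a$ by at most $dq^L$ in norm.

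Different particles have different positions. Hence we can fix $L$, independently of the times, so large that at every such $j$ the $s$ vectors $H^jw$ are linearly independent and
\[
\dist(H^jV,W_\nu)\le\tfrac14,\qquad \nu=\#\{k:t_k\le j\},
\]
where $V$ is the span of the $s$ vectors $w$.

Finally, let the times be multiples of $2L$ in $[2L,n-L-1]$. Take two different tuples $(t_\nu)$ and $(t'_\nu)$, let $\nu$ be the first index at which they differ, and assume $t_\nu<t_\nu'$. At the time $t_\nu+L<n$ the two orbits are within $\frac14$ of $W_\nu$ and $W_{\nu-1}$, respectively. Their distance is therefore at least $\frac12$. For $n>L$ we obtain
\[
\Sep\big(n,\tfrac13\big)\ge\binom{\lfloor(n-L-1)/(2L)\rfloor}{h},
\]
and so $H$ has order at least $h$.
\end{proof}

\begin{example}
Table~\ref{table} lists the values for some matrices in $\mathrm{GL}(\C^4)$. For all of them the dimension bound gives only $h_1\le3$ and $h_2\le4$.

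\begin{table}[hbt]
\centering
\begin{tabular}{l||c|c|l}
$A$ & $h_1(A)$ & $h_2(A)$ & $h_2(A)$ computed by\\\hline
$\diag(J_2,1,1)$ & 1 & 1 & Theorem~\ref{unipotent}\\
$\diag(J_2,J_2)$ & 1 & 2 & Theorem~\ref{unipotent}\\
$\diag(J_3,1)$ & 2 & 2 & Theorem~\ref{unipotent}\\
$\diag(1,1,2,2)$ & 1 & 2 & Theorem~\ref{semisimple}\\
$\diag(1,2,2,3)$ & 2 & 2 & Theorem~\ref{semisimple}\\
$\diag(1,1,2,3)$ & 2 & 3 & Theorem~\ref{semisimple}\\
$\diag(J_2,2J_2)$ & 3 & 4 & Corollary~\ref{flags}
\end{tabular}
\caption{Polynomial entropy for lines and planes in dimension four.\label{table}}
\end{table}
\end{example}

\section*{Outlook}

Theorem~\ref{main} settles the problem for projective spaces. Two questions about other homogeneous spaces remain.

\subsection*{General matrices on Grassmannians}
Suppose that $A$ is not diagonalizable, that it has several moduli, and that some modulus carries more than one Jordan block. For $2\le s\le d-2$ we then have only bounds. Theorem~\ref{main}, applied to the $s$-th exterior power of $A$, gives an upper bound. Restriction to invariant subspaces gives lower bounds. We do not know whether $h_s(A)$ is always an integer.

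\subsection*{Flags}
The action on complete flags underlies the unshifted QR algorithm. Corollary~\ref{flags} gives its polynomial entropy for complex matrices with one Jordan block for each modulus. For a general unipotent matrix, Lemma~\ref{potapov} applies to each member of the flag, but the incidence relations tie the parameters $z_k$ of different members together. A formula would require an understanding of these relations.

\setcounter{section}{0}
\renewcommand{\thesection}{\Roman{section}}
\section*{Supplementary materials}

\section{Counting elementary rotations -- Proof of Lemma~\ref{scalar}}

\begin{proof}
Write $z=x+iy$. For real $t$ a direct computation gives
\begin{equation}\label{derivatives}
|b_z(t)-1|\le\frac{2y}{|t-x|},\qquad|\partial_tb_z(t)|=|\partial_xb_z(t)|\le\frac2y,\qquad|\partial_yb_z(t)|\le\frac1y .
\end{equation}
Choose $L\in\N$ with $5/L\le\delta$, and split the unit circle into finitely many arcs of diameter at most $1/L$. We treat four regions separately. Below, $j$ ranges over $0,\dots,n-1$, and the implied constants depend only on $L$.

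\begin{enumerate}[(i)]
\item Let $y<1/(2L)$. At most one $j$ satisfies $|j-x|<\frac12$, and $|b_z(j)-1|\le2/L$ holds for all others. We classify $z$ by this exceptional $j$, if it exists, and by the arc containing $b_z(j)$. This gives $O(n)$ sets, on each of which every $b_z(j)$ varies by at most $4/L$.

\item Let $y>Ln$. Then $|b_z(j)-b_z(0)|\le2/L$ for all $j$. We classify $z$ by the arc containing $b_z(0)$. This gives $O(1)$ sets with variation at most $5/L$.

\item Let $1/(2L)\le y\le Ln$ and $x\notin[-Ly,n+Ly]$. Then $|b_z(j)-1|\le2/L$ for all $j$, so these points form a single set with variation at most $4/L$.

\item Every remaining point lies in one of the rectangles
\[
[-2^{k+1}L,\;n+2^{k+1}L]\times[2^k,2^{k+1}),\qquad k\in\mathbb Z,\quad\frac1{4L}<2^k\le Ln .
\]
Cut the $k$-th rectangle into at most $L(Ln2^{-k}+4L^2+1)$ rectangles with sides at most $2^k/L$. By \eqref{derivatives}, every $b_z(j)$ varies by at most $3/L$ on each of them. The admissible values of $k$ satisfy $\sum_k2^{-k}\le8L$, and there are $O(1+\log n)$ of them. Hence we obtain $O(n)$ sets.
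\end{enumerate}
Altogether we have used $O(n)$ sets, each with variation at most $\delta$.
\end{proof}

\end{document}
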